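\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\plex}{\mathcal{P}_{\mathrm{lex}}}
\newcommand{\pst}{\mathcal{P}_{\mathrm{lex}}^{\mathrm{st}}}
\newcommand{\derb}{\mathcal{D}^{\mathrm{b}}}
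\newcommand{\hull}{\mathcal{C}^{\mathrm{ex}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Funex}{\operatorname{Fun}^{\mathrm{ex}}}
\newcommand{\FunL}{\operatorname{Fun}^{\mathrm{L}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\K}{K}

\title{The Gabriel--Quillen embedding of a Waldhausen category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Waldhausen $\infty$-category embeds into a Grothendieck prestable $\infty$-category if and only if it is additive and its exact sequences are fibre sequences. This extends the Gabriel--Quillen embedding of Nielsen and Winges to its full range among Waldhausen $\infty$-categories. The left exact presheaves on a Waldhausen $\infty$-category turn out to be prestable precisely if its idempotent completion is exact, and an additive site is exact precisely if its coverings satisfy descent.

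We also prove the Gillet--Waldhausen theorem for every additive Waldhausen $\infty$-category, whether or not it embeds into its stable envelope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exact $\infty$-category in the sense of Barwick \cite{Bar15} is an additive Waldhausen $\infty$-category subject to two further axioms: its exact sequences are fibre sequences, and the cofibres of ingressive morphisms are stable under pullback. Klemenc \cite{Kle22} embedded every small exact $\infty$-category $\cC$ into a stable envelope $\derb(\cC)$. Nielsen and Winges \cite{NW25} then proved that the $\infty$-category $\plex(\cC)$ of left exact presheaves is Grothendieck prestable, contains $\cC$ as an extension-closed subcategory, and is the universal cocompletion of $\cC$ which respects exact sequences. For Waldhausen $\infty$-categories which are not exact, they obtain only the formal properties of $\plex(\cC)$. Such categories arise naturally, for instance as quotients of exact ones \cite{Win25}.

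For ordinary categories, omitting the pullback axiom leads to the one-sided exact categories of Rump \cite{Rum11} and Bazzoni--Crivei \cite{BC13}. Henrard and van Roosmalen \cite{HvR19,HvR20} embed these into their derived categories and exact hulls. For an arbitrary small Waldhausen $\infty$-category, Winges has constructed an \emph{exact hull} $\hull$, see \cite[Section~2]{HM26}. It is the extension closure of the image of
\[ j\colon\cC\to\pst(\cC):=\Sp(\plex(\cC)). \]
This construction is formal and gives no control over mapping anima. Our first result determines exactly when it produces an embedding.

\begin{theorem}[Gabriel--Quillen embedding theorem, Theorem~\ref{thm:embedding}]\label{intro:embedding}
For a small Waldhausen $\infty$-category $\cC$, the following are equivalent:
\begin{enumerate}
\item $\cC$ is additive and each of its exact sequences is a fibre sequence;
\item $j\colon\cC\to\pst(\cC)$ is fully faithful;
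\item the functor from $\cC$ to the Grothendieck prestable $\infty$-category $\plex(\hull)$ is fully faithful;
\item $\cC$ admits a fully faithful exact functor to some stable $\infty$-category.
\end{enumerate}
Moreover, $\FunL(\plex(\hull),\cD)\simeq\Funex(\cC,\cD)$ for every Grothendieck prestable $\infty$-category $\cD$.
\end{theorem}

If $\cC$ is exact, then $\hull=\cC$ and this is the embedding of \cite{NW25}. In general, one has to pass to the hull. Nielsen and Winges characterise exactness by two conditions: $\plex(\cC)$ is prestable, and $\cC$ is an extension-closed subcategory of it \cite[Theorem~2.11]{NW25}. We show that, up to retracts, the first condition implies the second.

\begin{theorem}[Theorem~\ref{thm:prestable}]\label{intro:prestable}
Let $\cC$ be a small Waldhausen $\infty$-category. Then $\plex(\cC)$ is prestable if and only if the retracts of exact sequences form an exact structure on the idempotent completion $\cC^\natural$.
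\end{theorem}

Since condition (1) of Theorem~\ref{intro:embedding} concerns one sequence at a time, one might hope to dispense with the Waldhausen axioms as well. This is impossible.

\begin{prop}[Example~\ref{ex:four}]
There is an additive $1$-category with two kernel--cokernel pairs such that each of them becomes a cofibre sequence under some full embedding into a stable $\infty$-category, but no full embedding achieves this for both.
\end{prop}

We do not give a criterion for arbitrary collections of sequences.

Our proofs take place in the opposite category, which is an additive site in the sense of Pstr\k{a}gowski \cite{Pst23}. Nielsen and Winges ask for a non-tautological condition under which an additive site is exact \cite[Remark~4.5]{NW25}. In Section~\ref{sec:sites}, we give one which is also necessary.

\begin{theorem}[Theorem~\ref{thm:sites}]\label{intro:sites}
Let $\cC$ be an additive site in which every morphism $x\to0$ is a covering. Then the coverings are the egressive morphisms of an exact structure if and only if the presheaf sending $z$ to the anima of coverings of $z$ is a sheaf.
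\end{theorem}

When $j$ is not fully faithful, it is still an equivalence on K-theory. This is the subject of Section~\ref{sec:k}.

\begin{theorem}[Gillet--Waldhausen, Theorem~\ref{thm:gw}]\label{intro:gw}
For every small additive Waldhausen $\infty$-category $\cC$, the maps
\[ \K(\cC)\to\K(\hull)\to\K(\derb(\cC)) \]
of connective K-theory spectra are equivalences.
\end{theorem}

For exact $\infty$-categories, this is due to Saunier and Winges \cite[Theorem~1.7]{SW25}, and Harpaz and Marlowe \cite{HM26} have given another proof. To our knowledge, Theorems~\ref{intro:prestable} and~\ref{intro:sites} are new even for ordinary categories, and so is Theorem~\ref{intro:gw} when exact sequences need not be fibre sequences.

\subsection*{Conventions}
\begin{enumerate}
\item In the remaining sections, all categories are $\infty$-categories. We write $\Hom$ for mapping anima, $\hom$ for mapping spectra, $\iota$ for the groupoid core and $|{-}|$ for realisations.
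\item A \emph{Waldhausen category} is a pointed category with a wide subcategory of \emph{ingressive} morphisms which contains all maps $0\to x$, such that pushouts of ingressives exist and are ingressive. Its \emph{exact sequences} are the cofibre sequences of ingressives. The dual notion is a \emph{coWaldhausen category}, with \emph{egressive} morphisms and their fibre sequences.
\item For a small Waldhausen category, $\plex(\cC)$ consists of the presheaves of anima which turn finite coproducts into products and exact sequences into fibre sequences.
\item In a prestable or stable category, every morphism counts as ingressive. Extension-closed subcategories carry the induced exact structure.
\end{enumerate}

\section{The stable envelope of an additive site}\label{sec:envelope}

Let $\cC$ be a small Waldhausen or coWaldhausen category. A functor from $\cC$ to a stable category is \emph{exact} if it preserves zero objects and takes exact sequences to cofibre sequences. By comparing horizontal cofibres or fibres, one sees that it then preserves pushouts along ingressives or pullbacks along egressives, respectively.

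\begin{defn}
Set $\pst(\cC):=\Funex(\cC^\op,\Sp)$, and let $j(x)\in\pst(\cC)$ corepresent evaluation at $x$. Define $\hull\subseteq\derb(\cC)\subseteq\pst(\cC)$ as the extension closure of the image of $j$ and the stable subcategory generated by this image.
\end{defn}

For Waldhausen categories, $\pst(\cC)\simeq\Sp(\plex(\cC))$, and $j$ is the Yoneda embedding followed by $\Sigma^\infty$. In either case, $\pst(\cC)$ is the localisation of $\Fun(\cC^\op,\Sp)$ which forces exactness. So $j$ is the universal exact functor to a presentable stable category \cite[Proposition~5.5.4.20]{HTT}. The objects $j(x)$ are compact generators, whence $\pst(\cC)\simeq\Ind(\derb(\cC))$. Embedding a small stable category $\cD$ into $\Ind(\cD)$, we obtain $\Funex(\derb(\cC),\cD)\simeq\Funex(\cC,\cD)$. Consequently,
\begin{equation}\label{eq:duality}
\derb(\cC^\op)\simeq\derb(\cC)^\op\qquad\text{and}\qquad(\cC^\op)^{\mathrm{ex}}\simeq(\hull)^\op .
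\end{equation}

We use the following results about exact categories.

\begin{theorem}[{\cite[Theorems~2.7 and~2.11, Lemma~2.26]{NW25}}]\label{thm:nw}
Let $\cE$ be a small exact category. Then $\plex(\cE)$ is Grothendieck prestable, and the Yoneda embedding identifies $\cE$ and its exact structure with an extension-closed subcategory. Restriction gives $\FunL(\plex(\cE),\cD)\simeq\Funex(\cE,\cD)$ for pointed cocomplete $\cD$. The retracts of exact sequences form an exact structure on $\cE^\natural$.
\end{theorem}

If $\cG$ is presentable and prestable, then $\Sigma^\infty\colon\cG\to\Sp(\cG)$ is fully faithful, with image closed under colimits and extensions \cite[Proposition~C.1.2.9 and Remark~C.1.2.10]{SAG}. In particular, an exact category $\cE$ is extension-closed in $\pst(\cE)$. The next lemma and its proof are due to Winges \cite[Section~2]{HM26}.

\begin{lem}\label{lem:hull}
The functor $U\colon\pst(\cC)\to\pst(\hull)$ induced by $\cC\to\hull$ is an equivalence.
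\end{lem}
\begin{proof}
Let $i\colon\hull\to\pst(\cC)$ be the inclusion and $j'\colon\hull\to\pst(\hull)$ the canonical embedding. Extend $i$ to a colimit-preserving functor $I$ with $Ij'\simeq i$. Then $IU\simeq\id$. Since $j'$ has extension-closed image, $Ui\simeq j'f$ for an endofunctor $f$ of $\hull$. Applying $I$ gives $i\simeq if$, so $f\simeq\id$. Hence $UIj'\simeq j'$, and $UI\simeq\id$.
\end{proof}

\begin{defn}
By an \emph{additive site} we mean a small additive coWaldhausen category. It is \emph{subcanonical} if all its exact sequences are cofibre sequences.
\end{defn}

Taking the egressives as coverings, these are the additive sites of \cite{Pst23} in which each $x\to0$ is a covering \cite[Proposition~4.4]{NW25}. Fix an additive site $\cC$ for the rest of this section.

Let $\cM:=\Fun^\oplus(\cC^\op,\Sp)$ with its pointwise t-structure, and let $h\colon\cC\to\cM_{\geq0}$ be the Yoneda embedding, so that $\hom(h(x),X)\simeq X(x)$. For a morphism $q\colon y\to z$, put
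\[ E(q):=\coker\bigl(\pi_0h(y)\to\pi_0h(z)\bigr)\in\cM^\heartsuit. \]
If $x\to y\xrightarrow{p}z$ is exact, then $h(x)\simeq\tau_{\geq0}\fib(h(p))$. Thus $E(p)$ is the total cofibre of $h(x)\to h(y)\to h(z)$. It is compact, and
\begin{equation}\label{eq:hom}
\hom(E(p),X)\simeq\fib\bigl(X(z)\to\fib(X(y)\to X(x))\bigr).
\end{equation}
Let $\Ac\subseteq\cM$ be the stable subcategory generated by the $E(p)$ with $p$ egressive. By \eqref{eq:hom}, $\pst(\cC)$ is the right orthogonal of $\Ac$. We therefore have functorial cofibre sequences
\[ \Gamma X\to X\to LX \]
with $LX\in\pst(\cC)$ and $\Gamma X\in\ker(L)\simeq\Ind(\Ac)$. Note that $j\simeq Lh$.

\begin{defn}
A presheaf $A\in\cM^\heartsuit$ is \emph{effaceable} if each $\xi\in A(z)$ restricts to zero along some egressive $y\twoheadrightarrow z$. An object $X\in\cM$ is \emph{locally connective} if $\pi_kX$ is effaceable for all $k<0$.
\end{defn}

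Effaceable presheaves are called weakly effaceable in \cite{NW25}. They are the standard tool for studying acyclic objects, see \cite{Nee21,Kle22,SW25} for exact categories and \cite{Che26} for dg categories with kernels. Part (3) below is taken from \cite{HvR20}.

\begin{lem}\label{lem:eff}
\ \begin{enumerate}
\item Effaceable presheaves are closed under subobjects, quotients, extensions and direct sums. Every object of $\ker(L)$ has effaceable homotopy presheaves.
\item Every effaceable presheaf can be built from the $E(p)$, $p$ egressive, by colimits and extensions. In particular, it lies in $\ker(L)$.
\item If $q\colon y\to z$ is a morphism with $E(q)$ effaceable, then $(q,0)\colon y\oplus w\to z$ is egressive for some $w\in\cC$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), closure under subobjects and quotients is clear. Closure under extensions holds because egressives compose. This covers finite sums, and any section of a direct sum lies in a finite subsum. Hence the objects with effaceable homotopy presheaves form a stable subcategory of $\cM$ closed under colimits. It contains every $E(p)$ because egressives are stable under pullback.

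For (2), let $A_0$ be effaceable. A section killed by $p$ defines a map $E(p)\to A_0$. Inductively, we find short exact sequences $A_{k+1}\to F_k\to A_k$ in which $F_k$ is a sum of objects $E(p)$ and $A_{k+1}$ is effaceable. The sequence $A_0\to\Sigma A_1\to\Sigma^2A_2\to\cdots$ has colimit zero for connectivity reasons. So $A_0$ is the colimit of the objects $\fib(A_0\to\Sigma^nA_n)$, which are iterated extensions of the $\Sigma^kF_k$ with $0\leq k<n$.

For (3), effacing the class of $\id_z$ gives an egressive $p\colon w\to z$ of the form $qf$. Consider the composite
\[ y\oplus w\xrightarrow{\id\oplus p}y\oplus z\xrightarrow{(q,\id)}z. \]
The first map is a pullback of $p$. The second differs by a shear automorphism from the projection, which is a pullback of $y\to0$. So $(q,qf)$ is egressive, and another shear identifies it with $(q,0)$.
\end{proof}

By (1), locally connective objects are closed under colimits and extensions, and $X$ is locally connective if and only if $LX$ is. In particular, all objects of $\hull$ are locally connective.

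The following estimate controls the mapping anima of the envelope.

\begin{prop}\label{prop:estimate}
Let $X\in\cM$ and $m\in\mathbb{Z}$. Then $\Gamma X$ is $m$-truncated if and only if $\hom(E(p),X)$ is $m$-truncated for every egressive $p$.
\end{prop}
\begin{proof}
For $N\in\ker(L)$ we have $\hom(N,\Gamma X)\simeq\hom(N,X)$. Since $E(p)$ is connective, the condition is necessary.

Suppose that it holds. By Lemma~\ref{lem:eff}(2), the spectrum $\hom(A,\Gamma X)$ is $m$-truncated for every effaceable $A$. Let $k>m$ and consider a map $\Sigma^kh(z)\to\Gamma X$. By compactness it factors through some $N\in\Ac$, and hence through $\tau_{\geq k}N$. As $N$ is bounded, $\tau_{\geq k}N$ is a finite extension of objects $\Sigma^lA$ with $l>m$ and $A$ effaceable. Therefore every map $\tau_{\geq k}N\to\Gamma X$ is null, and $\pi_k\Gamma X(z)=0$.
\end{proof}

\begin{theorem}\label{thm:ff}
For $m\geq-2$ and $w\in\cC$, the following are equivalent:
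\begin{enumerate}
\item $\Hom_\cC(z,w)\to\Hom(j(z),j(w))$ is $m$-truncated for all $z\in\cC$;
\item $\Hom_\cC(z,w)\to\fib(\Hom_\cC(y,w)\to\Hom_\cC(x,w))$ is $m$-truncated for all exact sequences $x\to y\to z$.
\end{enumerate}
In particular, $j$ is fully faithful if and only if $\cC$ is subcanonical.
\end{theorem}
\begin{proof}
If $f$ is a map of spectra with connective source and $m\geq-2$, then $\Omega^\infty f$ is $m$-truncated if and only if $\fib(f)$ is $m$-truncated. The map in (1) is $\Omega^\infty$ of a map out of $h(w)(z)$ with fibre $(\Gamma h(w))(z)$. By \eqref{eq:hom}, the map in (2) is $\Omega^\infty$ of a map out of $h(w)(z)$ with fibre $\hom(E(p),h(w))$. Now apply Proposition~\ref{prop:estimate}. The last assertion is the case $m=-2$.
\end{proof}

We next describe the hull. For ordinary categories, compare \cite[Section~7]{HvR19}, \cite{HvR20} and, in the presence of kernels, \cite{HKvRW23}.

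\begin{prop}\label{prop:hull}
Let $\cC$ be subcanonical, and identify it with its image under $j$.
\begin{enumerate}
\item If $e'\to y\to z$ is exact in $\hull$ and $y,z\in\cC$, then $e'\oplus w\to y\oplus w\to z$ is an exact sequence of $\cC$ for some $w\in\cC$.
\item Every $e\in\hull$ fits into an exact sequence $x_1\to x_0\to e$ with $x_0,x_1\in\cC$.
\item If $e'\to y\to e$ is exact in $\hull$ and $y\in\cC$, then $e'\oplus w\in\cC$ for some $w\in\cC$.
\end{enumerate}
\end{prop}
\begin{proof}
In (1), write $q$ for the map $y\to z$. Since $L\fib(h(q))\simeq e'$ is locally connective, $E(q)=\pi_{-1}\fib(h(q))$ is effaceable. So Lemma~\ref{lem:eff}(3) applies.

Call a morphism $X\to Y$ in $\derb(\cC)$ a \emph{representable covering} if its pullback along any $w\to Y$ with $w\in\cC$ is an egressive morphism of $\cC$. These morphisms are closed under composition and pullback. They include the egressives of $\cC$, since $j$ is fully faithful and exact.

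We claim that each $e\in\hull$ has a representable covering $x_0\to e$ with $x_0\in\cC$. The object $e$ has a finite filtration with subquotients in $\cC$. By induction on its length, we may assume given an exact sequence $e'\to e\to z$ with $z\in\cC$ and a representable covering $x'\to e'$ with $x'\in\cC$. The boundary map is a class in $\pi_{-1}e'(z)$, so it vanishes on some egressive $p\colon y\to z$. Then $e\times_zy\simeq e'\oplus y$, and
\[ x'\oplus y\to e'\oplus y\simeq e\times_zy\to e \]
is a pullback of $x'\to e'$ followed by a pullback of $p$. This proves the claim.

Pulling back $x_0\to e$ along $0\to e$ gives (2). In the situation of (3), the object $y\times_ex_0$ lies in $\cC$, and we apply (1) to $e'\to y\times_ex_0\to x_0$.
\end{proof}

\section{The Gabriel--Quillen embedding}\label{sec:embedding}

The opposite of an additive Waldhausen category is an additive site. By \eqref{eq:duality}, Theorem~\ref{thm:ff} and Proposition~\ref{prop:hull} therefore have duals for Waldhausen categories.

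\begin{theorem}[Gabriel--Quillen embedding theorem]\label{thm:embedding}
For a small Waldhausen category $\cC$, the following are equivalent:
\begin{enumerate}
\item $\cC$ is additive and each of its exact sequences is a fibre sequence;
\item $j\colon\cC\to\pst(\cC)$ is fully faithful;
\item $\cC\to\plex(\hull)$ is fully faithful;
\item $\cC$ admits a fully faithful exact functor to some stable category.
\end{enumerate}
If they hold, every object of $\hull$ is the fibre in $\derb(\cC)$ of a morphism of $\cC$. In any case, restriction induces an equivalence
\[ \FunL(\plex(\hull),\cD)\xrightarrow{\sim}\Funex(\cC,\cD) \]
for every Grothendieck prestable category $\cD$.
\end{theorem}
\begin{proof}
Assume (1). Then $\cC^\op$ is a subcanonical additive site, so Theorem~\ref{thm:ff} and \eqref{eq:duality} give (2). The dual of Proposition~\ref{prop:hull}(2) gives the description of $\hull$. Theorem~\ref{thm:nw}, applied to $\hull$, shows that (2) implies (3). Composing with $\Sigma^\infty$ shows that (3) implies (4).

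Under (4), $\cC$ is a full subcategory of a stable category closed under finite sums, so it is additive. Its exact sequences are fibre sequences in the stable category, and hence in $\cC$. This is (1).

By Lemma~\ref{lem:hull}, restriction $\Funex(\hull,\Sp(\cD))\to\Funex(\cC,\Sp(\cD))$ is an equivalence. Since $\cD$ is extension-closed in $\Sp(\cD)$, an exact functor on $\hull$ takes values in $\cD$ if and only if its restriction does. Thus $\Funex(\hull,\cD)\simeq\Funex(\cC,\cD)$, and we conclude by Theorem~\ref{thm:nw}.
\end{proof}

We now decide when the passage to the hull can be avoided.

\begin{theorem}\label{thm:prestable}
For a small Waldhausen category $\cC$, the following are equivalent:
\begin{enumerate}
\item $\plex(\cC)$ is prestable;
\item $j$ is fully faithful, and for each $e\in\hull$ there is some $w\in\cC$ with $e\oplus w\in\cC$;
\item the retracts of exact sequences of $\cC$ form an exact structure on $\cC^\natural$.
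\end{enumerate}
In this case, $\plex(\cC)$ is Grothendieck prestable.
\end{theorem}
\begin{proof}
Write $\cE:=\hull$, and assume (1). Then $\Sigma^\infty$ identifies $\plex(\cC)$ with a full subcategory $\cG\subseteq\pst(\cC)$ which is closed under colimits and extensions. So $j$ is fully faithful, the conditions of Theorem~\ref{thm:embedding} hold, and $\cE\subseteq\cG$. Being a localisation of the category of presheaves, $\cG$ is generated by $\cC$ under colimits alone.

Regard the exact category $\cE$ as an additive site, and identify $\pst(\cC)$ with $\pst(\cE)$ by Lemma~\ref{lem:hull}. In the rest of this argument, local connectivity refers to the site $\cE$. Consider the class of locally connective objects $X$ which admit a map $\bigoplus_\alpha y_\alpha\to X$ with locally connective fibre, where $y_\alpha\in\cC$. It contains $\cC$ and is closed under sums. It is also closed under cofibres, because for $X\to Y$ in this class the fibre $X$ of $Y\to Y/X$ is locally connective. Hence it is closed under colimits and contains $\cG$.

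Given $e\in\cE$, choose such a map $\bigoplus_\alpha y_\alpha\to e$, with fibre $F$. The boundary class in $\pi_{-1}F(e)$ vanishes on an egressive $p\colon e_0\to e$ of $\cE$. So $p$ lifts to $\bigoplus_\alpha y_\alpha$, and by compactness to a finite subsum $y\in\cC$. For the resulting map $q\colon y\to e$, the presheaf $E(q)$ on $\cE$ is a quotient of $E(p)$. Lemma~\ref{lem:eff}(3) for the site $\cE$ now gives $e_1\in\cE$ such that $(q,0)\colon y\oplus e_1\to e$ is egressive. In particular, $\fib(q)\oplus e_1\in\cE$.

By Theorem~\ref{thm:embedding}, there is an exact sequence $e_1\to y_0\to y_1$ with $y_0,y_1\in\cC$. Adding it to $\fib(q)\to y\to e$, we obtain an exact sequence
\[ \fib(q)\oplus e_1\to y\oplus y_0\to e\oplus y_1 \]
of $\cE$ whose middle term lies in $\cC$. By the dual of Proposition~\ref{prop:hull}(3), we have $e\oplus y_1\oplus w\in\cC$ for some $w\in\cC$. This proves (2).

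Assume (2). Then $\cC^\natural\simeq\cE^\natural$, and by Theorem~\ref{thm:nw} the retracts of exact sequences of $\cE$ form an exact structure on this category. It remains to see that an exact sequence of $\cE$ is a retract of one of $\cC$. By (2), we can add a split sequence of $\cC$ so that all three terms lie in $\cC$. By the dual of Proposition~\ref{prop:hull}(1), adding a further sequence $0\to w\to w$ makes it exact in $\cC$. So (3) holds.

Finally, assume (3). Presheaves on $\cC$ and on $\cC^\natural$ agree, and product diagrams and fibre sequences are closed under retracts. Hence $\plex(\cC)\simeq\plex(\cC^\natural)$, which is Grothendieck prestable by Theorem~\ref{thm:nw}.
\end{proof}

\begin{cor}\label{cor:prestable}
Let $\cC$ be a small idempotent complete Waldhausen category whose ingressives are closed under retracts. Then $\cC$ is exact if and only if $\plex(\cC)$ is prestable. \qed
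\end{cor}

\begin{rem}
Retracts cannot be ignored here. Let $k$ be a field. In the category of finite-dimensional $k[t]/t^2$-modules, call an injection ingressive if it splits or its cokernel has dimension at least $2$. This Waldhausen category satisfies condition (3) of Theorem~\ref{thm:prestable}. It is not exact, since $k\to k[t]/t^2$ is a retract of an ingressive without being ingressive, which Theorem~\ref{thm:nw} excludes for an idempotent complete exact category.
\end{rem}

The next example shows that Theorem~\ref{thm:embedding} covers categories for which $\plex(\cC)$ is not prestable. It also shows that the Waldhausen axioms are needed.

\begin{ex}\label{ex:four}
Let $k$ be a field, and let $\cC$ be the additive closure of the $k$-linear path category of
\[ x\to y_1\to y_2\to z \]
modulo the path of length three. Testing against the four indecomposable objects shows that
\[ s_1\colon\ x\to y_1\to z\qquad\text{and}\qquad s_2\colon\ x\to y_2\to z \]
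are kernel--cokernel pairs.

Call a morphism $q$ egressive if $E(q)$ vanishes on $x$, $y_1$ and $y_2$. Such morphisms are closed under composition and retracts. For egressive $q$, the presheaf $E(q)$ is a sum of copies of the simple presheaf at $z$, whose minimal presentation is $y_2\to z$. So $q$ is a sum of copies of $y_2\to z$ and a split epimorphism. In particular, it has a kernel and is the cokernel of this kernel. The pullback of $q$ along a map $g$ exists, being the kernel of the egressive $(q,g)$. The base change $q'$ is egressive because $E(q')\subseteq E(q)$. We have thus defined a subcanonical site containing $s_2$.

This site is not exact. Otherwise, the pushout of $s_2$ along $x\to y_1$ would be an exact sequence starting in $y_1$, and every such sequence splits. Then $x\to y_1$ would extend over $y_2$, although $\Hom(y_2,y_1)=0$.

The evident equivalence $\cC\simeq\cC^\op$ exchanges $s_1$ and $s_2$. It gives a Waldhausen structure containing $s_1$ which satisfies the conditions of Theorem~\ref{thm:embedding}. By Corollary~\ref{cor:prestable}, its category of left exact presheaves is not prestable.

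By Theorems~\ref{thm:ff} and~\ref{thm:embedding}, each $s_i$ becomes a cofibre sequence under some full embedding into a stable category. However, $y_1\to y_2$ defines a map $s_1\to s_2$ which is the identity at both ends. A functor to a stable category which sends both $s_i$ to cofibre sequences must invert $y_1\to y_2$, so it is not fully faithful.
\end{ex}

\section{Exactness of additive sites}\label{sec:sites}

Let $\cC$ be an additive site. A presheaf of anima $F$ is a \emph{sheaf} if $F(z)\to\lim_\Delta F(y_\bullet)$ is an equivalence for every egressive $y\twoheadrightarrow z$ with \v{C}ech nerve $y_\bullet$. By \cite[Theorem~2.8]{Pst23}, an additive presheaf is a sheaf if and only if it takes exact sequences to fibre sequences.

\begin{defn}
Let $\Cov(z)\subseteq\iota(\cC_{/z})$ be the anima of egressive morphisms with target $z$. Pullback makes $\Cov$ a presheaf on $\cC$.
\end{defn}

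\begin{theorem}\label{thm:sites}
The egressives of an additive site $\cC$ are those of an exact structure if and only if $\Cov$ is a sheaf.
\end{theorem}
\begin{proof}
Pullback along $0\to z$ gives a map from $\Cov$ to the constant presheaf with value $\Cov(0)\simeq\iota\cC$. Write $\Cov_x$ for its fibre over $x\in\cC$. Constant presheaves are sheaves because $\Delta$ is weakly contractible. Hence $\Cov$ is a sheaf if and only if every $\Cov_x$ is.

We first reduce to the subcanonical case. The anima $\Cov_x(z)$ is naturally pointed by the projection $x\oplus z\to z$. The endomorphisms of this object of $\cC_{/z}$ form the anima $\Hom(x,x)\times\Hom(z,x)$, and passage to fibres is the first projection. All endomorphisms lying over $\id_x$ are shears and thus invertible. It follows that
\[ \Omega\Cov_x\simeq\Hom_\cC(-,x). \]
So if $\Cov$ is a sheaf, then all representable presheaves are sheaves, and $\cC$ is subcanonical. Exact categories are subcanonical as well. We may therefore assume that $j$ is fully faithful, by Theorem~\ref{thm:ff}.

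The additive presheaf $T_x:=\Omega^\infty\Sigma j(x)$ is a sheaf. Its value at $z$ is the anima of cofibre sequences $j(x)\to Y\to j(z)$, with functoriality given by pullback. Since $j$ is fully faithful and preserves pullbacks along egressives, it identifies $\Cov_x(z)$ naturally with a union of components of $T_x(z)$. As $\pi_{-1}j(x)$ is effaceable, every section of $T_x$ becomes trivial along some egressive, and then lies in $\Cov_x$. Suppose that $\Cov_x$ is a sheaf. Then a section of $T_x$ whose restriction along an egressive lies in $\Cov_x$ must itself lie in $\Cov_x$. We conclude that $\Cov_x$ is a sheaf if and only if $\Cov_x=T_x$.

The equality $\Cov_x=T_x$ for all $x$ says that $\cC$ is extension-closed in $\derb(\cC)$ and that its exact sequences are the induced ones. This implies exactness, and it holds for exact categories by Theorem~\ref{thm:nw}.
\end{proof}

\section{The Gillet--Waldhausen theorem}\label{sec:k}

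For a small coWaldhausen category $\cB$, let $\K(\cB)$ denote the connective K-theory of the Waldhausen category $\cB^\op$. Thus $\Omega^{\infty-1}\K(\cB)\simeq|\iota S_\bullet\cB|$. Here $S_n\cB$ is equivalent to the category of chains $b_n\twoheadrightarrow\dots\twoheadrightarrow b_1\twoheadrightarrow b_0=0$. A morphism $b\to b'$ of chains is egressive if all maps $b_k\to b'_k\times_{b'_{k-1}}b_{k-1}$ are.

We use three standard facts from \cite[Section~1]{Wal85} and \cite{Bar16}. First, $\K$ preserves filtered colimits. Second, it is additive: the outer terms of an exact sequence give $\K(S_2\cB)\simeq\K(\cB)\times\K(\cB)$, and the middle term induces their sum. Third, the relative $S_\bullet$-construction of an exact functor computes the cofibre of the induced map on K-theory \cite[Theorem~8.11]{Bar16}. The way in which we apply the third fact follows \cite{Wal85,Sta89,HLS24,Win25}.

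Let $q\colon\cB\to\cD$ be an exact functor of small coWaldhausen categories, and let $\cA\subseteq\cB$ be the full subcategory of objects sent to zero. Write $w(S_n\cB)$ for the wide subcategory of egressives with fibre in $S_n\cA$, and $v(S_n\cD)$ for that of egressives with zero fibre. The latter need not be equivalences, since exact sequences need not be cofibre sequences.

\begin{lem}\label{lem:fibration}
If $|w(S_n\cB)|\to|v(S_n\cD)|$ is an equivalence for all $n$, then $\K(\cA)\to\K(\cB)\to\K(\cD)$ is a cofibre sequence.
\end{lem}
\begin{proof}
The cofibre of $\K(\cA)\to\K(\cB)$ has first delooping $|\iota S_\bullet S_\bullet(\cA\to\cB)|$. For fixed $n$, the anima $\iota S_nS_m(\cA\to\cB)\simeq\iota S_m(S_n\cA\to S_n\cB)$ consists of the chains of $m$ morphisms in $w(S_n\cB)$. So this delooping is the realisation of $[n]\mapsto|w(S_n\cB)|$. The same argument for $0\to\cD$ identifies $\Omega^{\infty-1}\K(\cD)$ with the realisation of $[n]\mapsto|v(S_n\cD)|$, compatibly with $q$.
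\end{proof}

We need a variant of Quillen's resolution theorem in which the subcategory is not required to be extension-closed.

\begin{prop}\label{prop:resolution}
Let $\cB$ be a small coWaldhausen category, and let $\cA$ be a full subcategory containing $0$ such that:
\begin{enumerate}
\item[(a)] every object of $\cB$ receives an egressive from an object of $\cA$;
\item[(b)] $a\times_ba'\in\cA$ whenever $a\twoheadrightarrow b$ is egressive, $a'\to b$ is arbitrary and $a,a'\in\cA$.
\end{enumerate}
Equip $\cA$ with the egressives of $\cB$. Then $\K(\cA)\to\K(\cB)$ is an equivalence.
\end{prop}
\begin{proof}
Let $\cR\subseteq S_2\cB$ consist of the egressives $a\twoheadrightarrow b$ with $a\in\cA$. By (b), both $\cA$ and $\cR$ are closed under pullbacks along egressives. The target functor $q\colon\cR\to\cB$ is exact, with kernel $\cA$. We check the hypothesis of Lemma~\ref{lem:fibration} for $q$.

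The pair $S_n\cA\subseteq S_n\cB$ again satisfies (a) and (b). For (a), choose egressives $a_k\twoheadrightarrow b_k\times_{b_{k-1}}a_{k-1}$ inductively. For (b), note that pullbacks are formed levelwise. Moreover, $S_nS_2\cB\simeq S_2S_n\cB$ identifies $S_n\cR$ with the category $\cR$ of this pair. So it is enough to treat $n=1$.

By Quillen's Theorem~A, it suffices to show that the slice of $w(\cR)\to v(\cB)$ over each $b_0\in\cB$ is weakly contractible. Its objects are diagrams $a\twoheadrightarrow b\twoheadrightarrow b_0$ with $a\in\cA$ and with the second map in $v(\cB)$. Fix $a_0\twoheadrightarrow b_0$ with $a_0\in\cA$. By (b), replacing $a$ with $a\times_{b_0}a_0$ defines an endofunctor of the slice. The two projections are natural transformations from it to the identity and to the constant functor at $a_0\twoheadrightarrow b_0=b_0$. Their components lie in $w(\cR)$ because
\[ a\times_{b_0}a_0\to a\qquad\text{and}\qquad a\times_{b_0}a_0\to b\times_{b_0}a_0 \]
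are egressive. Hence the slice is weakly contractible.

We obtain a cofibre sequence $\K(\cA)\to\K(\cR)\to\K(\cB)$. It receives a map from the sequence $\K(\cA)\to\K(S_2\cA)\to\K(\cA)$ of the pair $(\cA,\cA)$. It thus remains to show that $\phi\colon\K(S_2\cA)\to\K(\cR)$ is an equivalence.

Taking the fibre and the source of an egressive gives an exact functor $\cR\to\cA\times\cA$. By additivity, its restriction to $S_2\cA$ is an equivalence on K-theory. So $\phi$ has a left inverse. Next, each $p\colon a\twoheadrightarrow b$ in $\cR$ sits in an exact sequence
\[ \bigl(\fib(p)\xrightarrow{=}\fib(p)\bigr)\longrightarrow\bigl(a\times_ba\twoheadrightarrow a\bigr)\longrightarrow\bigl(a\twoheadrightarrow b\bigr) \]
of $\cR$, whose second map is the evident cartesian square. This defines an exact functor $\cR\to S_2\cR$. Indeed, for an egressive $(a\to b)\to(a'\to b')$, the maps required to be egressive are $b\to b'$, two copies of $a\to a'\times_{b'}b$, and an equivalence at the vertex $a\times_ba$. The first two terms of the sequence lie in $S_2\cA$. By additivity, the identity of $\K(\cR)$ is a difference of two maps which factor through $\phi$. So $\phi$ also has a right inverse.
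\end{proof}

Now let $\cC$ be an additive site, with the notation of Section~\ref{sec:envelope}. Let $\cK\subseteq\cM$ be the stable subcategory generated by $h(\cC)$. Define
\[ \cB:=\cK\cap\cM_{\geq0}\qquad\text{and}\qquad\cD:=\{d\in\derb(\cC)\mid d\text{ is locally connective}\}. \]
The category $\cD$ is extension-closed in $\derb(\cC)$, and hence exact. Call a morphism $f$ of $\cB$ egressive if $\coker(\pi_0f)$ is effaceable. Equivalently, $Lf$ is egressive in $\cD$.

Say that $X\in\cK$ has \emph{dimension at most $n$} if $\hom(X,Y)$ is $(-n)$-connective for all $Y\in\cM_{\geq0}$. Every object of $\cK$ has finite dimension. For $n\geq0$, let $\cB_n\subseteq\cB$ consist of the objects of dimension at most $n$. This is the weight filtration, which also underlies the proofs for exact categories in \cite{SW25,HM26}.

\begin{lem}\label{lem:B}
\ \begin{enumerate}
\item If $X\in\cK$ is locally connective, then $\tau_{\geq0}X\in\cB$ and $\tau_{<0}X\in\Ac$.
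\item The categories $\cB$ and $\cB_n$ are coWaldhausen, and $h\colon\cC\to\cB_0$ and $L\colon\cB\to\cD$ are exact. Each pair $\cB_n\subseteq\cB_{n+1}$ satisfies the hypotheses of Proposition~\ref{prop:resolution}.
\item For $Y\in\cB$ and $d\in\cD$, every map $Y\to d$ in $\cM$ factors as $Y\to X\to d$ with $X\in\cB$ and $LX\xrightarrow{\sim}d$.
\end{enumerate}
\end{lem}
\begin{proof}
An object $X\in\cK$ is compact and bounded below. So its lowest non-zero homotopy presheaf $\pi_kX$ is finitely presented, that is, of the form $E(q)$. If it is effaceable, then $q$ can be chosen egressive by Lemma~\ref{lem:eff}(3). Then $\tau_{>k}X\in\cK$, and (1) follows by induction.

For (2), let $f\colon X\to Y$ be egressive in $\cB$ and let $Y'\to Y$ be arbitrary. Put $P:=\fib(X\oplus Y'\to Y)$. The only negative homotopy presheaf of $P$ is $\pi_{-1}P$, which is a quotient of $\coker(\pi_0f)$. As above, $\pi_{-1}P\cong E(p)$ for an egressive $p$. So the pullback in $\cB$ exists, and is the middle term of a cofibre sequence
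\[ \Sigma^{-2}E(p)\to\tau_{\geq0}P\to P. \]
It is preserved by $L$. Since $L$ detects egressives, these are closed under composition and pullback.

The object $E(p)$ has dimension at most $2$. If $X$ and $Y'$ have dimension at most $n$ and $Y$ has dimension at most $n+1$, then $P$ and $\tau_{\geq0}P$ have dimension at most $n$. This proves that $\cB_n$ is coWaldhausen and that (b) holds. Condition (a) holds because $\pi_0$ of an object of $\cB$ is finitely generated, so that there is a $\pi_0$-surjection from some $h(x)$. The functor $h\colon\cC\to\cM_{\geq0}$ preserves pullbacks, and it preserves egressives because $E(p)$ is effaceable.

For (3), let $X_0\in\cK$. Writing $\Gamma X_0$ as a filtered colimit of objects $N\in\Ac$ exhibits $LX_0$ as the filtered colimit of the objects $\cofib(N\to X_0)\in\cK$. So any map from an object of $\cK$ to $LX_0$ factors through an $L$-equivalence $X_1\to LX_0$ with $X_1\in\cK$. In particular, the essential image of $\cK$ under $L$ is closed under cofibres, and therefore equals $\derb(\cC)$. Hence $Y\to d$ factors through an $L$-equivalence $X_1\to d$ with $X_1\in\cK$. Since $X_1$ is locally connective and $Y$ is connective, we can take $X=\tau_{\geq0}X_1$ by (1).
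\end{proof}

\begin{theorem}[Gillet--Waldhausen]\label{thm:gw}
Let $\cC$ be a small additive Waldhausen or coWaldhausen category. Then
\[ \K(\cC)\to\K(\hull)\to\K(\derb(\cC)) \]
are equivalences.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hull}, we have $\derb(\cC)\simeq\derb(\hull)$. So it suffices to prove that $j$ is an equivalence on K-theory for all $\cC$, since we can then apply this to both $\cC$ and $\hull$. By \eqref{eq:duality}, we may assume that $\cC$ is an additive site. We treat in turn the four functors in the factorisation
\[ \cC\xrightarrow{h}\cB_0\subseteq\cB\xrightarrow{L}\cD\subseteq\derb(\cC). \]

\emph{The functor $\cC\to\cB_0$.}
For $X\in\cB_0$, any $\pi_0$-surjection $h(x)\to X$ splits. The category $\cK$ has a weight structure whose heart is the weak idempotent completion of $\cC$, see \cite{Sos19} and \cite[Theorem~1.6]{SW25}. Such a heart is closed under retracts in $\cK$. Hence $X\oplus c\in\cC$ for some $c\in\cC$.

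The map $\iota S_n\cC\to\iota S_n\cB_0$ is an inclusion of components of commutative monoids under $\oplus$. We claim that for each $s\in S_n\cB_0$ there is $t\in S_n\cC$ with $s\oplus t\in S_n\cC$. Write $s=(y_n\to\dots\to y_0=0)$, and suppose that $y_{k-1}\to\dots\to y_0$ is already a chain of egressives of $\cC$. By the previous paragraph and Lemma~\ref{lem:eff}(3), there is $c\in\cC$ such that $y_k\oplus c\to y_{k-1}$, extended by zero, is an egressive of $\cC$. Add to $s$ the chain which is constant at $c$ in positions $\geq k$ and zero below. The claim follows by induction on $k$.

By the claim, the map on homology becomes an isomorphism after inverting $\pi_0\iota S_n\cC$, and this also inverts $\pi_0\iota S_n\cB_0$. The group completion theorem shows that $\iota S_n\cC\to\iota S_n\cB_0$ is an equivalence after group completion. Group completion commutes with realisations, and $|\iota S_\bullet(-)|$ is connected and hence already group-like. Thus $\K(\cC)\simeq\K(\cB_0)$.

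\emph{The inclusion $\cB_0\subseteq\cB$.}
Apply Proposition~\ref{prop:resolution} to each $\cB_n\subseteq\cB_{n+1}$ and pass to the union.

\emph{The functor $L\colon\cB\to\cD$.}
Here $v(S_n\cD)=\iota S_n\cD$, and $w(S_n\cB)$ consists of all levelwise $L$-equivalences. Fix $d\in S_n\cD$. The slice $\cJ$ of $w(S_n\cB)\to\iota S_n\cD$ over $d$ is the category of diagrams $X=(X_n\to\dots\to X_1)$ in $\cB$ with a levelwise $L$-equivalence $X\to d$. The maps in such a diagram are automatically egressive.

We show that $\cJ$ is filtered. Given a finite diagram in $\cJ$, let $Y\to d$ be its levelwise colimit in $\cB$. By Lemma~\ref{lem:B}(3), we can factor $Y_n\to d_n$ through an $L$-equivalence $X_n\to d_n$. By descending induction, we then factor $X_{k+1}\sqcup_{Y_{k+1}}Y_k\to d_k$ through an $L$-equivalence $X_k\to d_k$. This gives a cocone in $\cJ$. By Theorem~A and Lemma~\ref{lem:fibration}, there is a cofibre sequence
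\[ \K(\cA)\to\K(\cB)\to\K(\cD),\qquad\cA:=\cB\cap\ker(L). \]

All morphisms of $\cA$ are egressive, so $\cA$ has finite limits. Its loop functor $\Omega=\tau_{\geq0}\Sigma^{-1}$ is exact. The objects of $\cA$ are retracts of objects of $\Ac$, and so they are bounded. Thus $\cA$ is the union of its subcategories $\cA_{\leq m}$ of $m$-truncated objects, which are closed under finite limits. By additivity for $\Omega\to0\to\id$, the functor $\Omega$ induces $-\id$ on $\K(\cA_{\leq m})$. But $\Omega^{m+1}\simeq0$ on $\cA_{\leq m}$. So $\K(\cA)\simeq0$, and $\K(\cB)\simeq\K(\cD)$.

\emph{The inclusion $\cD\subseteq\derb(\cC)$.}
As a coWaldhausen category, $\derb(\cC)$ is the union of the subcategories $\Sigma^{-k}\cD$. Each inclusion $\Sigma^{-k}\cD\subseteq\Sigma^{-k-1}\cD$ is equivalent to $\Sigma\colon\cD\to\cD$. By additivity for $\id\to0\to\Sigma$, this functor induces $-\id$ on $\K(\cD)$, which is an equivalence.
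\end{proof}

\begin{rem}
Additivity of $\cC$ cannot be omitted. Finite pointed sets with injections as ingressives have the sphere spectrum as their K-theory. Their stable envelope is the category of finite spectra. Its K-theory is Waldhausen's $A(*)$, which is rationally equivalent to $\K(\mathbb{Z})$ \cite{Wal85} and therefore not to the sphere.
\end{rem}

\end{document}
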